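\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Morse index of colliding solutions to the $N$-body problem at the spectral threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Morse index of total, partial and simultaneous collisions in the $N$-body problem with an $\al$-homogeneous potential, $0<\al<2$. When the limiting central configurations are nondegenerate, we compute its growth up to a bounded error. It follows that the spectral condition of Barutello and Secchi is then necessary as well as sufficient for the index to be infinite, the threshold case included. For limits with a fold degeneracy we find a second term in the growth law and the exact criterion. We then construct a Newtonian central configuration of five bodies which is the limit both of a collision of index zero and of a collision of infinite index. In general, therefore, the limiting configuration does not determine whether the index is finite.
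\end{abstract}

\section{Introduction}

Let $N\ge2$ positive masses move in $\R^d$, $d\geq 2$, according to
\begin{equation}\label{eq:N}
m_i\ddot x_i=\frac{\partial U}{\partial x_i}(x),\qquad
U(x)=\sum_{i<j}\frac{m_im_j}{|x_i-x_j|^{\al}},\qquad \al\in(0,2).
\end{equation}
The Newtonian problem is the case $\al=1$. Since the action stays finite along collisions, variational methods may produce colliding solutions, and one would like to exclude them by a bound on the Morse index.

Suppose that a cluster of bodies collides at $t=1$ and that its normalized configuration tends to a central configuration $s_0$. Let $\mu_1$ be the least eigenvalue of the Hessian at $s_0$ of the potential restricted to the inertia ellipsoid. Barutello and Secchi \cite[Theorem 4.3]{BS} proved that the Morse index is infinite if
\begin{equation}\label{eq:BS}
\mu_1<-\frac{(2-\al)^2}{8}\,U(s_0).
\end{equation}
Barutello, Hu, Portaluri and Terracini \cite{BHPT} showed that a total collision has finite index under the opposite strict inequality. Write $\iota(t)$ for the index on $(0,t)$ and $L=\log\frac1{1-t}$. For Newtonian total collisions, Hu, Ou and Yu \cite{HOY} found that $\iota(t)=\Gamma L+o(L)$, with $\Gamma$ depending only on $s_0$. Wang and Yu \cite{WY} proved that the limit $s_0$ exists at every Newtonian collision. Using this, Hu, Portaluri and Wu \cite{HPW} extended the two strict criteria and the law $\Gamma L+o(L)$ to partial and simultaneous Newtonian collisions.

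These criteria do not cover the \emph{threshold}, where equality holds in \eqref{eq:BS}. There the index is known to be finite for homothetic motions \cite{HOY,OP} and for a particular partial collision constructed in \cite{HPW}. The latter paper shows that both behaviours occur for abstract scalar operators, and leaves actual collisions at the threshold unclassified.

Our starting point is that a cluster approaches its limit in one of two ways: it is \emph{fast}, with error $O((1-t)^\sigma)$, or \emph{slow}, with error at least of order $1/L$. This gives the following results, for all $\al$, all $d$ and any number of clusters.

If all clusters are fast, which is always so when their limits are nondegenerate, then
\[
\iota(t)=\Gamma L+O(1).
\]
The index is then infinite \emph{if and only if} some cluster satisfies \eqref{eq:BS}. If slow clusters are present and tend to folds, the simplest degenerate central configurations, then
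\[
\iota(t)=\Gamma L+\Gamma'\sqrt L+O(L^{1/3}),
\]
and we again obtain a necessary and sufficient condition for infinite index, which is weaker than \eqref{eq:BS}. For arbitrary degeneracies we obtain a power saving in the remainder and a criterion in terms of the third derivative of $U$. The case this criterion leaves undecided is described in Remark~\ref{rem:open}.

The new term does occur. We construct five masses in $\R^3$, with $\al=1$, and two total collisions with the same limiting configuration, such that $\iota\equiv0$ for one and $\iota(t)\sim\Gamma'\sqrt L$, $\Gamma'>0$, for the other. Thus \eqref{eq:BS} is not necessary in general, and no condition on $s_0$ alone can be both necessary and sufficient.

Section~2 collects some facts on central configurations, and Section~3 contains the asymptotic estimates. The growth laws (Theorem~\ref{th:growth}) and the criterion (Theorem~\ref{th:main}) are proved in Section~4. Section~5 treats some classical configurations and the five-body example (Theorem~\ref{th:example}).

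\section{Preliminaries}

Norms, gradients and eigenvalues in configuration space refer to the mass product $\ip uv=\sum m_i\,u_i\cdot v_i$. The letters $C$ and $\sigma$ denote positive constants which may change from line to line. We set
\[
\kappa=\frac2{2+\al},\qquad c=2\kappa-1=\frac{2-\al}{2+\al},\qquad \omega=\kappa(1-\kappa)=\frac14-\frac{c^2}4 .
\]
In this section $U$ is the potential of a single group of bodies, on the space of their configurations with centre of mass at the origin. Define
\[
F(y)=U(y)+\frac\omega2|y|^2,\qquad \cB(y)=\frac14+D^2U(y)=D^2F(y)+\frac{c^2}4 .
\]
The critical points of $F$ are the points $y_0=r_0s_0$, where $s_0$ is a central configuration with $|s_0|=1$ and $r_0^{2+\al}=\al U(s_0)/\omega$. Fix one of them, and put $H=D^2F(y_0)$.

Let $\mu_1\le\mu_2\le\dots$ be the eigenvalues of $D^2U(s_0)+\al U(s_0)$ on $s_0^\perp$, that is, of the constrained Hessian. By homogeneity $Hy_0=(2+\al)\omega y_0$, and the eigenvalues of $\cB(y_0)$ on $y_0^\perp$ are
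\begin{equation}\label{eq:eig}
\frac{2}{(2+\al)^2}\left(\frac{\mu_j}{U(s_0)}+\frac{(2-\al)^2}8\right).
\end{equation}
So \eqref{eq:BS} fails exactly when $\cB(y_0)\ge0$.

Let $T=D^3U(y_0)=D^3F(y_0)$, and define the vector $T[u,v]$ by $\ip{T[u,v]}w=T(u,v,w)$. For a vector $v$ we denote by
\[
\Theta(v)\quad\text{the quadratic form } w\mapsto T(v,w,w)\text{ on }E=\ker\cB(y_0).
\]
Let $\Pi$ be the orthogonal projection onto $\ker H$. Let $H^+$ be the inverse of $H$ on $(\ker H)^\perp$, extended by zero. The kernel of $H$ contains $\cR=\{\Omega y_0:\Omega\in\mathfrak{so}(d)\}$.

\begin{definition}
The configuration $y_0$ (or $s_0$) is \emph{nondegenerate} if $\ker H=\cR$. It is a \emph{fold} if $\ker H=\cR\oplus\R\ee$, where $\ee\perp\cR$, $|\ee|=1$ and $a:=T(\ee,\ee,\ee)>0$.
\end{definition}

Differentiating the rotational invariance of $D^2F$ gives
\[
T(\Omega y_0,u,v)=-\ip{H\Omega u}v-\ip{Hu}{\Omega v},
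\]
which vanishes for $u,v\in\ker H$. Hence at a fold
\begin{equation}\label{eq:cubic}
\Pi\,T[\zeta,\zeta]=a\ip\zeta\ee^2\ee\qquad(\zeta\in\ker H).
\end{equation}

With a fold we associate the parabola
\[
\gamma(z)=y_0+z\ee-\tfrac12z^2H^+T[\ee,\ee]
\]
and the least eigenvalue $\lambda(z)$ of $\cB(\gamma(z))$. By Rellich's theorem \cite[Ch.~II, \S6]{Ka}, for small $z\ge0$ the function $\lambda$ and a corresponding unit eigenvector are restrictions of functions analytic near $0$. Therefore the limit
\begin{equation}\label{eq:Lambda}
\Lambda=\Big(\frac{2c}a\Big)^2\lim_{z\downarrow0}\frac{\lambda(z)}{z^2}\in[-\infty,+\infty]
\end{equation}
exists. It depends only on $s_0$ and the masses.

Since $F$ is analytic, the \L ojasiewicz inequality \cite{Lo} gives $\theta\in(0,\frac12]$ such that
\begin{equation}\label{eq:Loj}
|F(y)-F(y_0)|^{1-\theta}\le C|\nabla F(y)|\qquad\text{near }y_0.
\end{equation}

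\begin{lemma}\label{lem:Loj}
One can take $\theta=1/2$ if $y_0$ is nondegenerate, and $\theta=1/3$ if it is a fold.
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:Loj} are invariant under rotations, so we may assume $y-y_0\perp\cR$. Write $y-y_0=z\ee+u$ with $u\perp\ker H$; in the nondegenerate case the term $z\ee$ is absent. Then $|F(y)-F(y_0)|\le C(|u|^2+|z|^3)$ and
\[
\nabla F(y)=Hu+\tfrac12z^2T[\ee,\ee]+o(|u|+z^2).
\]
As $a\neq0$, the vector $T[\ee,\ee]$ is not in the range of $H$. Thus $|\nabla F(y)|\ge\sigma(|u|+z^2)$, and both claims follow.
\end{proof}

\section{The variational setting}

Let $X$ be the space of configurations of all the bodies with centre of mass at the origin.

\begin{definition}
A \emph{collision solution} is a continuous map $x\colon[0,1]\to X$ which is a collision-free solution of \eqref{eq:N} on $[0,1)$ and has a collision at $t=1$. A \emph{cluster} is a maximal set $\bk$ of at least two indices for which the points $x_i(1)$ coincide.
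\end{definition}

Let $X_\bk\subset X$ consist of the vectors supported in $\bk$. We have an orthogonal splitting $X=X_*\oplus\bigoplus_\bk X_\bk$, and we write $x_*$, $x_\bk$ for the components of $x$. Then
\[
U(x)=\sum_\bk U_\bk(x_\bk)+W(x),
\]
where $U_\bk$ is the internal potential of $\bk$ and $W$ is smooth near $x([0,1])$. In particular $\ddot x_*=O(1)$ and $\ddot x_\bk=\nabla U_\bk(x_\bk)+O(1)$.

We use the classical Sundman--Sperling estimates; see \cite{Sp} for $\al=1$ and \cite[Proposition 6.25]{FT} in general. They state that for every cluster the quantities
\begin{equation}\label{eq:SS}
(1-t)^{-\kappa}|x_\bk(t)|\quad\text{and}\quad(1-t)^{\al\kappa}U_\bk(x_\bk(t))
\end{equation}
stay between two positive constants.

Set $\tau=-\log(1-t)$ and $x_\bk=e^{-\kappa\tau}y_\bk(\tau)$, and let a prime denote $d/d\tau$. We drop the index $\bk$ when a single cluster is considered. By \eqref{eq:SS}, $y$ remains in a compact set of collision-free configurations. It satisfies
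\begin{equation}\label{eq:y}
y''-cy'=\nabla F(y)+f(\tau),\qquad |f(\tau)|\le Ce^{-\tau}.
\end{equation}

The second variation of the action along $x$ is $\int|\dot\xi|^2+D^2U(x)(\xi,\xi)\,dt$. For $\xi=e^{-\tau/2}w(\tau)$, vanishing at the endpoints, it becomes
\begin{equation}\label{eq:Q}
Q(w)=\int|w'|^2+\ip{B(\tau)w}w\,d\tau,
\end{equation}
where, according to the splitting of $X$,
\begin{equation}\label{eq:B}
B(\tau)=\Big(\tfrac14\oplus\bigoplus_\bk\cB_\bk(y_\bk(\tau))\Big)+e^{-2\tau}D^2W(x).
\end{equation}

For $\al=1$, the convergence in the next statement is the theorem of Wang and Yu \cite{WY}. The proof uses the Lyapunov function of Haraux and Jendoubi \cite{HJ}, with an exponential correction as in \cite{WY}. We include it because we need the rates.

\begin{proposition}\label{prop:conv}
For each cluster, $y'\to0$ and $y$ converges to a critical point $y_0$ of $F$. If \eqref{eq:Loj} holds at $y_0$, then $\int_\tau^\infty|y'|$ is $O(\tau^{-\theta/(1-2\theta)})$ for $\theta<1/2$, and $O(e^{-\sigma\tau})$ for $\theta=1/2$.
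\end{proposition}

\begin{proof}
Since $y''-cy'$ is bounded, $y'$ is the sum of a bounded function and a constant vector times $e^{c\tau}$. That vector vanishes because $y$ is bounded. So $y'$ and $y''$ are bounded. Put
\[
G=F(y)-\tfrac12|y'|^2-\ep\ip{\nabla F(y)}{y'}+Ke^{-2\tau},\qquad D=|y'|+|\nabla F(y)|+e^{-\tau}.
\]
By \eqref{eq:y},
\[
G'=-c|y'|^2-\ip{y'}f-\ep\big(D^2F(y',y')+|\nabla F|^2+\ip{\nabla F}{cy'+f}\big)-2Ke^{-2\tau}.
\]
Choosing $\ep$ small and then $K$ large, we get $G'\le-\sigma D^2$. Hence $G$ decreases to a finite limit $F_*$ and $D\in L^2$. As $D$ is Lipschitz, $D\to0$. The limit set of $y$ is thus a compact set of critical points at level $F_*$, and \eqref{eq:Loj} holds near it with a common exponent.

The function $g=G-F_*$ is positive and $g\le|F(y)-F_*|+CD^2$. So $g^{1-\theta}\le CD$ for large $\tau$, which yields
\[
-(g^\theta)'\ge\sigma D,\qquad g'\le-\sigma g^{2-2\theta}.
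\]
The first inequality gives $\int_\tau^\infty|y'|\le Cg^\theta$, so $y$ converges. We may now use any exponent that is valid at the limit, and integrating the second inequality gives the rates.
\end{proof}

From now on $y_0$ is the limit of the cluster and $\eta=y-y_0$.

\begin{definition}
A cluster is \emph{fast} if $\eta=O(e^{-\sigma\tau})$ for some $\sigma>0$, and \emph{slow} otherwise. The \emph{limit directions} of a slow cluster are the accumulation points of $\eta/|\eta|$ as $\tau\to\infty$.
\end{definition}

By Lemma~\ref{lem:Loj} and Proposition~\ref{prop:conv}, \emph{a cluster with a nondegenerate limit is fast}. The proof of the following dichotomy is modelled on the ODE lemma of Merle and Zaag \cite{MZ}.

\begin{proposition}\label{prop:dich}
For a fast cluster, $\eta'=O(e^{-\sigma\tau})$. For a slow cluster, put $\zeta=\Pi(\eta-\eta'/c)$. Then for large $\tau$
\begin{gather}
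|\zeta|\ge\sigma/\tau,\qquad \eta=\zeta+O(|\zeta|^2),\qquad\eta'=O(|\zeta|^2),\label{eq:slow1}\\
\zeta'=-\frac1{2c}\Pi\,T[\zeta,\zeta]+O(|\zeta|^3),\label{eq:slow2}\\
(1-\Pi)\eta=-\frac12H^+T[\zeta,\zeta]+O(|\zeta|^3).\label{eq:slow3}
\end{gather}
\end{proposition}

\begin{proof}
The vector $Z=(\eta,\eta',e^{-\tau/2})$ never vanishes, tends to $0$, and satisfies $Z'=\mathcal LZ+O(|Z|^2)$ with a constant matrix $\mathcal L$. The eigenvalues of $\mathcal L$ are $-\frac12$ and the roots of $\beta^2-c\beta=h$, where $h$ is an eigenvalue of $H$. The only one on the imaginary axis is $0$, and it is semisimple. Split $Z$ into its stable, central and unstable parts; the central part is $Z_c=(\zeta,0,0)$. In suitable norms we have, almost everywhere,
\[
|Z_s|'\le-\sigma|Z_s|+C|Z|^2,\qquad|Z_c'|\le C|Z|^2,\qquad|Z_u|'\ge\sigma|Z_u|-C|Z|^2 .
\]

For large $\tau$, the function $|Z_u|-|Z_s|-|Z_c|$ increases wherever it is positive. Since it tends to $0$, it is eventually nonpositive. After that, $|Z_s|-|Z_c|$ decreases wherever it is positive. This leaves two possibilities.

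In the first, $|Z_s|>|Z_c|$ for all large $\tau$. Then $|Z|\le C|Z_s|$, so $Z$ decays exponentially.

In the second, $|Z_s|\le|Z_c|$ for all large $\tau$. Then $|Z|\le C|\zeta|$ and $|\zeta'|\le C|\zeta|^2$. Therefore $1/|\zeta|$ has bounded derivative, and $|\zeta|\ge\sigma/\tau$. Moreover $(\log|\zeta|)'\to0$, and this has the following consequence. If a bounded function $Y$ satisfies $Y'=\mathcal AY+O(|\zeta|^k)$ with $\mathcal A$ hyperbolic, then variation of constants gives, for $\tau_0$ large,
\begin{equation}\label{eq:hyp}
|Y(\tau)|\le Ce^{-\sigma\tau}+C\int_{\tau_0}^\infty e^{-\sigma|\tau-s|}|\zeta(s)|^k\,ds\le C|\zeta(\tau)|^k .
\end{equation}
Taking $Y=Z_s+Z_u$ and $k=2$ we obtain \eqref{eq:slow1}. In particular, the second possibility is exactly the slow case.

Formula \eqref{eq:slow2} follows from $\zeta'=-\frac1c\Pi(\nabla F(y)+f)$ and \eqref{eq:slow1}. Finally, let
\[
u=(1-\Pi)\eta+\tfrac12H^+T[\zeta,\zeta],\qquad v=(1-\Pi)\eta'.
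\]
Then $u'=v+O(|\zeta|^3)$ and $v'=cv+Hu+O(|\zeta|^3)$. The linear part is hyperbolic on $(\ker H)^\perp\times(\ker H)^\perp$, so \eqref{eq:hyp} gives \eqref{eq:slow3}.
\end{proof}

\begin{proposition}\label{prop:fold}
If a slow cluster tends to a fold, then
\[
y(\tau)=\exp(\Omega(\tau))\,\gamma(z(\tau))+O(\tau^{-3}),\qquad z(\tau)=\frac{2c}{a\tau}+O\Big(\frac{\log\tau}{\tau^2}\Big),
\]
where $\Omega(\tau)\in\mathfrak{so}(d)$ and $y',z',\Omega,\Omega'$ are $O(\tau^{-2})$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:Loj} and Proposition~\ref{prop:conv} give $\eta=O(1/\tau)$. By \eqref{eq:slow1}, $|\zeta|$ is comparable to $1/\tau$ and $y'=O(\tau^{-2})$. By \eqref{eq:cubic} and \eqref{eq:slow2}, the $\cR$-component of $\zeta$ has derivative $O(\tau^{-3})$, so it is $O(\tau^{-2})$. Hence $z_0=\ip\zeta\ee$ has modulus comparable to $1/\tau$, and
\[
(1/z_0)'=\frac a{2c}+O(1/\tau).
\]
This gives the stated expansion for $z_0$, and so for $z:=\ip\eta\ee=z_0+O(\tau^{-2})$.

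Write the $\cR$-component of $\eta$ as $\Omega y_0$, with $\Omega$ depending linearly on that component. Then $\Omega$, $\Omega'$ and $z'$ are $O(\tau^{-2})$. By \eqref{eq:slow3}, $y=\gamma(z)+\Omega y_0+O(\tau^{-3})$, which is the claim.
\end{proof}

\section{Colliding motions of finite and infinite Morse index}

\begin{definition}
For $t<1$, let $\iota(t)$ be the maximal dimension of a subspace of $H_0^1((0,t),X)$ on which the second variation is negative definite. The \emph{Morse index} of $x$ is $\iota_\infty=\sup_{t<1}\iota(t)$.
\end{definition}

This is the index used in \cite{HOY,HPW}. The index of \cite{BS} counts only \emph{angular} variations of one cluster, those with $\xi\in X_\bk$ and $\xi\perp x_\bk$, so it is at most $\iota_\infty$.

For a symmetric operator $B$ on an $n$-dimensional space, with eigenvalues $\lambda_j$, put
\[
\cN(B)=\frac1\pi\sum_j\sqrt{\max(-\lambda_j,0)} .
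\]
Note that $|\cN(B)-\cN(\tilde B)|\le\frac n\pi\|B-\tilde B\|^{1/2}$.

The next lemma combines standard tools of oscillation theory. A version of (iii) with error $o(L)$, under weaker assumptions, is \cite[Theorem B]{HPW}.

\begin{lemma}\label{lem:count}
Let $B$ be a $C^1$ path of symmetric $n\times n$ matrices on $[0,\infty)$, and let $j(L)$ be the index of \eqref{eq:Q} on $H_0^1(0,L)$.
\begin{itemize}
\item[(i)] If $B(\tau)\ge-\frac1{4\tau^2}-C\tau^{-3}\log\tau$ for large $\tau$, then $j$ is bounded.
\item[(ii)] If $B(\tau)=B_\infty+O(e^{-\sigma\tau})$, then $j(L)=\cN(B_\infty)L+O(1)$.
\item[(iii)] If $\int_\tau^\infty\|B'\|=O(\tau^{-\delta})$ with $0<\delta\le1$, then
\[
j(L)=\int_0^L\cN(B(\tau))\,d\tau+O(L^{(2-\delta)/3}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The positive function $\phi=\sqrt{\tau\log\tau}$ satisfies $-\phi''=\frac1{4\tau^2}(1+\log^{-2}\tau)\phi$ for $\tau>1$. Hence
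\[
\int|w'|^2\ge\int\frac{1+\log^{-2}\tau}{4\tau^2}\,|w|^2
\]
for $w$ compactly supported in $(1,\infty)$. So $Q\ge0$ on functions supported in $[\tau_0,\infty)$, if $\tau_0$ is large. The condition $w(\tau_0)=0$ has codimension $n$, whence $j(L)\le j(\tau_0)+n$.

(ii) The matrix $B$ lies between $B_\infty\pm Ce^{-\sigma\tau}$, so it suffices to treat the scalar potentials $b\pm Ce^{-\sigma\tau}$. If $b\ge0$, apply (i). If $b=-k^2<0$, the index is the number of zeros in $(0,L)$ of a nontrivial solution with $w(0)=0$. Write $kw=\rho\sin\vartheta$ and $w'=\rho\cos\vartheta$. Then $\vartheta'=k+O(e^{-\sigma\tau})$, and the number of zeros is $kL/\pi+O(1)$.

(iii) On an interval $J$, the Dirichlet and Neumann indices of a constant matrix $B_0$ are both within $n$ of $|J|\cN(B_0)$. Put $o_J=\int_J\|B'\|$. Comparing $B$ with constant matrices, we see that both of its indices on $J$ are within $n(1+|J|\sqrt{o_J})$ of $\int_J\cN(B)$.

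Divide $[A,2A]$ into $m=\lceil A^{(2-\delta)/3}\rceil$ equal intervals. By the Cauchy--Schwarz inequality, the errors add up to at most
\[
nm+n\frac Am\Big(m\sum_J o_J\Big)^{1/2}\le CA^{(2-\delta)/3}.
\]
Do this for $A=L/2,L/4,\dots$, as long as $A\ge1$; an initial interval of bounded length remains. Since $j(L)$ lies between the sum of the Dirichlet indices and the sum of the Neumann indices, the claim follows.
\end{proof}

In view of \eqref{eq:eig} we set
\[
\Gamma=\sum_\bk\cN(\cB_\bk(y_{0,\bk}))
=\frac{\sqrt2}{\pi(2+\al)}\sum_\bk\sum_j
\sqrt{\max\Big(-\frac{\mu_{j,\bk}}{U_\bk(s_{0,\bk})}-\frac{(2-\al)^2}8,\,0\Big)} .
\]
For $\al=1$ this is the constant of \cite{HPW}. It is positive exactly when some cluster satisfies \eqref{eq:BS}.

\begin{theorem}\label{th:growth}
Let $x$ be a collision solution and $L=\log\frac1{1-t}$. As $t\to1$, the following hold.
\begin{itemize}
\item[(a)] $\iota(t)=\Gamma L+O(L^{1-\sigma})$ for some $\sigma>0$.
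\item[(b)] If all clusters are fast, in particular if all their limits are nondegenerate, then
\[
\iota(t)=\Gamma L+O(1).
\]
\item[(c)] If every slow cluster tends to a fold, then
\[
\iota(t)=\Gamma L+\Gamma'\sqrt L+O(L^{1/3}),\qquad
\Gamma'=2\sum_{\bk\text{ slow}}\sqrt{\frac{2c}{a_\bk}}\;\cN\big(\Theta_\bk(\ee_\bk)\big).
\]
\end{itemize}
\end{theorem}

\begin{proof}
We have $\iota(t)=j(L)$ for the matrix \eqref{eq:B}, whose limit $B_\infty$ satisfies $\cN(B_\infty)=\Gamma$. Since $x'$ is bounded, the last term of \eqref{eq:B} and its derivative are $O(e^{-2\tau})$.

By Proposition~\ref{prop:conv}, Lemma~\ref{lem:count}(iii) applies with some $\delta\in(0,1]$, and $\cN(B(\tau))=\Gamma+O(\tau^{-\delta/2})$. This proves (a). Part (b) is Lemma~\ref{lem:count}(ii).

In case (c), Propositions~\ref{prop:dich} and~\ref{prop:fold} allow us to take $\delta=1$. It remains to compute $\int_0^L\cN(B)$. Exponentially small terms change this integral by $O(1)$, so we only need to examine the slow clusters. For these,
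\[
\cB(y(\tau))=\cB(y_0)+\frac{2c}{a\tau}\,T(\ee,\cdot,\cdot)+O(\tau^{-2}\log\tau).
\]
The nonzero eigenvalues of $\cB(y_0)$ move by $O(1/\tau)$. By first order perturbation theory, the zero eigenvalues become those of $\frac{2c}{a\tau}\Theta(\ee)$, up to $O(\tau^{-2}\log\tau)$. Therefore
\[
\cN(\cB(y(\tau)))=\cN(\cB(y_0))+\sqrt{\frac{2c}{a\tau}}\;\cN(\Theta(\ee))+O\Big(\frac{\sqrt{\log\tau}}\tau\Big).
\]
Integration gives (c).
\end{proof}

We come to the main result. Recall that $\Lambda$ was defined in \eqref{eq:Lambda}.

\begin{theorem}\label{th:main}
Let $x$ be a collision solution. Its Morse index is infinite if at least one cluster has one of the following properties:
\begin{itemize}
\item[(I1)] it satisfies \eqref{eq:BS};
\item[(I2)] it is slow, and $\Theta(v)$ takes a negative value for some limit direction $v$;
\item[(I3)] it is slow, and it tends to a fold with $\Lambda<-1/4$.
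\end{itemize}
In case (I2), the index is already infinite on angular variations.

The Morse index is finite if no cluster satisfies \eqref{eq:BS} and each cluster has one of the following properties:
\begin{itemize}
\item[(F1)] it is fast;
\item[(F2)] it is slow, and $\Theta(v)$ is positive definite for every limit direction $v$ (this holds trivially if $E=\{0\}$);
\item[(F3)] it is slow, and it tends to a fold with $\Lambda\ge-1/4$.
\end{itemize}
In particular, if all the limits are nondegenerate, then $\iota_\infty=\infty$ if and only if some cluster satisfies \eqref{eq:BS}. If each limit is nondegenerate or a fold, then $\iota_\infty=\infty$ if and only if some cluster satisfies (I1) or (I3).
\end{theorem}

\begin{proof}
Case (I1) follows from Theorem~\ref{th:growth}(a). In cases (I2) and (I3) we produce infinitely many $X_\bk$-valued functions with disjoint supports on which $Q<0$.

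Assume (I2). Choose $w_0\in E$ with $T(v,w_0,w_0)<0$, and times $\tau_n\to\infty$ such that $\eta(\tau_n)/\ep_n\to v$, where $\ep_n=|\eta(\tau_n)|$. We may assume that the intervals $J_n=[\tau_n,\tau_n+\ep_n^{-3/4}]$ are disjoint. By \eqref{eq:slow1} we have $|\eta'|\le C|\eta|^2$, so on $J_n$
\[
\eta=\eta(\tau_n)+O(\ep_n^{5/4})=\ep_nv+o(\ep_n).
\]
Let $\hat w(\tau)$ be the projection of $w_0$ onto $y(\tau)^\perp$. Since $E\perp y_0$, we have $\hat w=w_0+O(\ep_n)$ and $\hat w'=O(\ep_n^2)$ on $J_n$. Using $\cB(y_0)w_0=0$ and $e^{-2\tau}=O(|\eta|^2)$, we get
\[
\ip{B\hat w}{\hat w}=\ep_nT(v,w_0,w_0)+o(\ep_n)\le-\sigma\ep_n\qquad\text{on }J_n .
\]
Let $w_n=\sin(\pi(\tau-\tau_n)/|J_n|)\,\hat w$ on $J_n$, and $w_n=0$ elsewhere. These variations are angular, and
\[
Q(w_n)\le|J_n|\,(C\ep_n^{3/2}-\sigma\ep_n)<0\qquad\text{for large }n.
\]

Next consider any slow cluster that tends to a fold. By Proposition~\ref{prop:fold}, $\cB(y(\tau))$ is within $O(\tau^{-3})$ of the conjugate of $\cB(\gamma(z(\tau)))$ by $\exp\Omega(\tau)$. Hence
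\begin{equation}\label{eq:least}
\cB(y(\tau))\ge\lambda(z(\tau))-C\tau^{-3}.
\end{equation}
Applying $\exp\Omega(\tau)$ to the analytic eigenvector of $\cB(\gamma(z))$, we also obtain a unit vector $\hat v(\tau)$ with
\[
\ip{B\hat v}{\hat v}=\lambda(z(\tau))+O(\tau^{-3}),\qquad \hat v'=O(\tau^{-2}).
\]

Under (I3), there is thus $k>0$ such that, for scalar functions $\varphi$ supported at large times,
\[
Q(\varphi\hat v)\le\int(\varphi')^2-\frac{\frac14+2k^2}{\tau^2}\,\varphi^2\,d\tau .
\]
The right-hand side is negative when $\varphi$ is the restriction of $\sqrt\tau\sin(k\log\tau)$ to the interval between two consecutive zeros. This settles (I3).

To prove finiteness, it suffices by \eqref{eq:B} to check the lower bound of Lemma~\ref{lem:count}(i) for each block $\cB(y(\tau))$. By assumption $\cB(y_0)\ge0$.

Under (F1), the block is at least $-Ce^{-\sigma\tau}$.

Under (F3), either $\Lambda=+\infty$ and $\lambda(z)\ge0$ for small $z>0$, or $\Lambda$ is finite and
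\[
\lambda(z(\tau))=\Lambda\tau^{-2}+O(\tau^{-3}\log\tau).
\]
In both cases \eqref{eq:least} gives the bound.

Under (F2), the set of limit directions is compact, so $\Theta(\eta)\ge\sigma|\eta|$ for large $\tau$. For $w=w_0+w_1\in E\oplus E^\perp$ we obtain
\[
\ip{\cB(y)w}w\ge\sigma|\eta||w_0|^2+\sigma|w_1|^2-C|\eta||w_1||w|-C|\eta|^2|w|^2,
\]
which is nonnegative when $|\eta|$ is small.

The last two assertions follow because a cluster with a nondegenerate limit is fast.
\end{proof}

\begin{remark}\label{rem:open}
Theorem~\ref{th:main} leaves one kind of cluster undecided. It is slow, its limit lies on the threshold and is degenerate without being a fold, and the forms $\Theta(v)$ are all nonnegative but not all definite. We do not treat this case.
\end{remark}

\section{Applications of Theorem \ref{th:main}}

In this section $\al=1$, so the threshold is $\mu_1=-U(s_0)/8$. Let $\bar m$ be the total mass of a group of bodies, $r_{ij}=|y_i-y_j|$, and
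\[
\Phi(y)=\sum_{i<j}m_im_j\psi(r_{ij}),\qquad\psi(r)=\frac1r+\frac{r^2}2 .
\]
This function is invariant under rigid motions. It equals $U+\frac{\bar m}2|y|^2$ when the centre of mass is at the origin. A critical point of $\Phi$ therefore gives, after a dilation, a critical point $y_0$ of $F$, and $H=\frac\omega{\bar m}D^2\Phi$ on centred configurations. The threshold corresponds to the eigenvalue $-\bar m/8$ of $D^2\Phi$.

Since $\psi'(1)=0<\psi''(1)$, a regular simplex of unit side is critical for all masses. Its Hessian is nonnegative, and the kernel consists of the infinitesimal rigid motions.

\subsection{Collinear configurations and small clusters}

Collinear central configurations are nondegenerate, by a result of Conley (see \cite{Pa,Mo}). A central configuration of at most three bodies is collinear or equilateral. Theorems~\ref{th:growth} and~\ref{th:main} thus give the following.

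\begin{corollary}
Suppose that each cluster has at most three bodies, or tends to a collinear configuration, or tends to a regular simplex. Then $\iota(t)=\Gamma L+O(1)$, and the Morse index is finite if and only if $\mu_1\ge-U(s_0)/8$ for every cluster.
\end{corollary}

This covers all collisions of the three-body problem and all partial collisions of the four-body problem.

The threshold is attained in this class. For masses $1,m,1$ at the points $-1,0,1$ of a line, one finds $\mu_1/U(s_0)=1-(m+2)/(m+\frac14)$. This equals $-1/8$ at the value $m=55/4$, familiar from the isosceles problem \cite{De}. At that value, every collision whose only cluster tends to this configuration has finite index, whatever other bodies are present.

\subsection{A five-body configuration with collisions of both kinds}

We first show that a fold is always the limit of a slow motion. Centre manifolds at degenerate central configurations were used in \cite{Yu,MM} to study the spin of collisions.

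\begin{lemma}\label{lem:exist}
If $y_0$ is a fold for the system of all the bodies, there is a slow total collision with limit $y_0$.
\end{lemma}

\begin{proof}
Here $f=0$, so \eqref{eq:y} is an autonomous system in $(y,y')$. By the centre manifold theorem \cite{Va}, there is a locally invariant $C^4$ manifold $\mathcal W$, tangent at $(y_0,0)$ to $\ker H\times\{0\}$, which contains all nearby equilibria. We use $\zeta=\Pi(y-y_0-y'/c)$ as a coordinate on $\mathcal W$. By \eqref{eq:cubic}, the flow on $\mathcal W$ is
\[
\zeta'=-\frac a{2c}\ip\zeta\ee^2\ee+O(|\zeta|^3).
\]

The rotated equilibria form a hypersurface $\mathcal O\subset\mathcal W$ tangent to $\cR$. At a point of $\mathcal O$, the linearized system is conjugate to the one at $(y_0,0)$, and its restriction to the tangent space of $\mathcal W$ has small eigenvalues. These must be $0$, which is semisimple, so the restriction vanishes. Thus the vector field on $\mathcal W$ vanishes to second order along $\mathcal O$.

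Let $\vartheta$ be the $\cR$-component of $\zeta$, and choose $z=\ip\zeta\ee+O(|\vartheta|^2)$ so that $\mathcal O=\{z=0\}$. Then
\[
(\vartheta,z)'=z^2\,\mathcal Y(\vartheta,z),\qquad\mathcal Y\text{ continuous},\qquad\mathcal Y(0,0)=\Big(0,-\frac a{2c}\Big).
\]
Consider the solution starting from $\vartheta=0$ and a small $z>0$. Along it $z$ decreases and $|d\vartheta/dz|\le1$, so it stays in the chart. It converges to a point of $\mathcal O$, with $z$ comparable to $1/\tau$. After a rotation its limit is $y_0$, and $x(t)=(1-t)^{\kappa}y(\tau)$ is the required solution.
\end{proof}

We now look for a fold on the threshold, with a small fifth mass inside an almost regular tetrahedron in $\R^3$. For $(p,q)$ in the rectangle
\[
\mathcal Q=[0.196,\,0.203]\times[0,\,0.02],
\]
put
\[
(b_1,b_2,b_3,b_4)=(1-3p-q,\;p+q,\;p,\;p).
\]

We begin with the restricted problem. Let $y_1,\dots,y_4$ be the vertices of a regular tetrahedron of unit side, and let $y_5=\sum_{j\le4} b_jy_j$. For $j\le4$ define
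\[
v_j=y_j-y_5,\qquad u_j=|v_j|^2,\qquad m_j=\frac{b_j}{u_j^{-3/2}-1},\qquad P_j=\frac{3b_j}{2(u_j-u_j^{5/2})} .
\]
Then $m_j|v_j|^{-5}=\frac23P_j$. Let $V(y)=\sum_{j\le4}m_j\psi(|y-y_j|)$ for $y\in\R^3$. The point $y_5$ is critical for $V$, and the Hessian there is
\[
S=-1+2\sum_jP_j\,v_j\otimes v_j,\qquad\operatorname{tr}S=3\bar m,\qquad \bar m=m_1+\dots+m_4 .
\]

For $\xi\in\R^3$ put $\ell_j=\xi\cdot v_j$ and $\bar\ell=\frac14\sum\ell_j$. Then $\sum b_j\ell_j=0$, and the regularity of the tetrahedron gives
\begin{equation}\label{eq:frame}
\xi=2\sum(\ell_j-\bar\ell)v_j,\qquad|\xi|^2=2\sum(\ell_j-\bar\ell)^2\le2\sum\ell_j^2 .
\end{equation}
Consequently
\begin{equation}\label{eq:S}
\tfrac12\,S\xi\cdot\xi=\sum(P_j-1)\ell_j^2+4\bar\ell^{\,2}.
\end{equation}
The unit vector $\nu=y_3-y_4$ satisfies $S\nu=(P_3-1)\nu$, and $\nu^\perp=\{\ell_3=\ell_4\}$.

\begin{lemma}\label{lem:signs}
On $\mathcal Q$ the least eigenvalue of $S$ is $P_3-1<0$. Moreover:
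\begin{itemize}
\item[(i)] $P_3-1+\bar m/8$ is negative for $p=0.196$ and positive for $p=0.203$;
\item[(ii)] the second eigenvalue of $S$ is negative for $q=0$ and positive for $q=0.02$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $u_j=\frac12(1+\sum b_i^2)-b_j$. On $\mathcal Q$, the function $u_1$ increases in both $p$ and $q$, while $u_2$ and $u_3$ decrease in both. Evaluating at the corners, we find $0.371\le b_1\le0.412$ and
\[
0.23<u_1<0.264,\qquad0.41<u_2\le u_3,\qquad0.4318<u_3<0.4465 .
\]
Also $u_2<0.423$ when $q=0.02$.

The function $\chi(u)=u-u^{5/2}$ increases on $(0,\frac12)$, and
\[
\chi(0.264)<0.229,\quad\chi(0.423)<0.307,\quad\chi(0.4318)>0.309,\quad\chi(0.4465)<0.3135 .
\]
Hence
\begin{equation}\label{eq:P}
P_1>2.4,\qquad P_2\ge P_3,\qquad0.937<\frac{1.5\,p}{0.3135}<P_3<\frac{1.5\,p}{0.309}<1,
\end{equation}
and $P_2>1.055$ when $q=0.02$.

The ratio $m_j/b_j$ increases with $u_j$. It lies in $(0.123,0.157)$ for $j=1$, and in $(0.355,0.426)$ for $j\ge2$. This gives $0.25<\bar m<0.33$, so
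\begin{equation}\label{eq:mbar}
0.031<\bar m/8<0.042 .
\end{equation}

By \eqref{eq:frame} and \eqref{eq:P}, $S\xi\cdot\xi\ge2P_3\sum\ell_j^2-|\xi|^2\ge(P_3-1)|\xi|^2$. This proves the first assertion. Since $P_3<0.952$ for $p=0.196$ and $P_3>0.971$ for $p=0.203$, claim (i) follows from \eqref{eq:mbar}.

For $q=0$, the vector $y_2-y_3$ is a second eigenvector with eigenvalue $P_3-1<0$. For $q=0.02$, let $0\ne\xi\in\nu^\perp$, so that $b_1\ell_1+b_2\ell_2=-2p\ell_3$. Here $b_1\le0.392\le2p$ and $b_2\le0.223$. By the Cauchy--Schwarz inequality,
\[
(P_1-1)\ell_1^2+(P_2-1)\ell_2^2\ge\frac{0.392^2\,\ell_3^2}{0.392^2/1.4+0.223^2/0.055}\ge0.15\,\ell_3^2 .
\]
Since $2(1-P_3)<0.126$, the expression \eqref{eq:S} is positive when $\ell_3\neq0$. It is also positive when $\ell_3=0$, because $P_1,P_2>1$. So $S$ is positive definite on $\nu^\perp$, and (ii) follows.
\end{proof}

\begin{lemma}\label{lem:third}
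Suppose that at some point of $\mathcal Q$ we have $P_3-1=-\bar m/8$ and $\ker S\neq\{0\}$. Then $\ker S$ is spanned by a vector $\xi$ such that
\[
D^3V(y_5)(\xi,\xi,\xi)>0>D^3V(y_5)(\xi,\nu,\nu).
\]
\end{lemma}

\begin{proof}
Since $\operatorname{tr}S=3\bar m$, the eigenvalues of $S$ are $-\bar m/8$, $0$ and $25\bar m/8$. Let $\xi$ span the kernel. Then $\xi\perp\nu$, so $\ell_3=\ell_4$.

If $\ell_3=0$, then $\ell_1^2=(b_2/b_1)^2\ell_2^2\ge0.22\,\ell_2^2$, and \eqref{eq:S} is at least $(1.4\cdot0.22-0.042)\ell_2^2>0$. This is impossible, so we may normalize $\ell_3=\ell_4=-1$.

Up to a factor, the only linear relation among the $v_j$ is $\sum b_jv_j=0$. By \eqref{eq:frame}, the equation $S\xi=0$ therefore means that for some number $\vartheta$
\begin{equation}\label{eq:ker}
(P_j-1)\ell_j+\bar\ell=\vartheta b_j\qquad(j=1,\dots,4).
\end{equation}
Summing over $j$ gives $\vartheta=\sum P_j\ell_j$. From $\sum b_j\ell_j=0$ we obtain
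\begin{equation}\label{eq:l2}
\ell_2=2-\frac{2q}{b_2}-\frac{b_1}{b_2}\ell_1,\qquad
4\bar\ell=-\frac{2q}{b_2}-\Big(\frac{b_1}{b_2}-1\Big)\ell_1 .
\end{equation}

Put $k=b_1/p\in(1.82,2.11)$. Eliminating $\vartheta$ between the equations $j=1$ and $j=3$ of \eqref{eq:ker}, we find
\[
\Big[P_1-1+\frac{k-1}4\Big(\frac{b_1}{b_2}-1\Big)\Big]\ell_1=k(1-P_3)-(k-1)\frac q{2b_2}.
\]
The bracket exceeds $1.4$. Since $q/b_2<0.093$ and $0.031<1-P_3<0.042$, the right-hand side lies in $(0,0.089)$. Hence $0<\ell_1<0.07$. Now \eqref{eq:l2}, the equation $j=3$ of \eqref{eq:ker}, and \eqref{eq:frame} give in turn
\[
1.6<\ell_2<2,\qquad-0.1<\bar\ell<0,\qquad-0.36<\vartheta<0.22,\qquad|\xi|^2<12.1 .
\]

Finally we differentiate the terms $m_j/|y-y_j|$ three times. Using $P_2/u_2\ge P_3/u_3>2$, we obtain
\begin{align*}
D^3V(\xi,\xi,\xi)&=10\sum_j\frac{P_j\ell_j^3}{u_j}-6\vartheta|\xi|^2>20\,(1.6^3-2)-16>0,\\
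D^3V(\xi,\nu,\nu)&=10\sum_j\frac{P_j\ell_j(v_j\cdot\nu)^2}{u_j}-2\vartheta=-\frac{5P_3}{u_3}-2\vartheta<-9 .\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{th:example}
In the Newtonian problem in $\R^3$ there are five positive masses and a central configuration $s_0$, with $\mu_1=-U(s_0)/8$, having the following properties.
\begin{itemize}
\item[(a)] The zero-energy homothetic total collision with limit $s_0$ has Morse index $0$. Every fast total collision with limit $s_0$ has finite index.
\item[(b)] Slow total collisions with limit $s_0$ exist. Each of them has infinite index, already on angular variations, and satisfies
\[
\iota(t)=\Gamma'\sqrt{\log\tfrac1{1-t}}+O\Big(\big(\log\tfrac1{1-t}\big)^{1/3}\Big),\qquad\Gamma'>0 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
We give the fifth body a mass $\ep>0$, using Dziobek's form of the equations for central configurations (see \cite{Mo}). For a tetrahedron $y_1,\dots,y_4$ close to the regular one, keep $y_5=\sum_{j\le4}b_jy_j$ and put $h_j=r_{j5}^{-3}-1>0$. The equations
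\[
r_{ij}^{-3}-1=-\ep h_ih_j\qquad(1\le i<j\le4)
\]
have Jacobian $-3\,\mathrm{Id}$ with respect to the six edge lengths at $\ep=0$. For small $\ep$ they therefore determine the edges as smooth functions of $(p,q)\in\mathcal Q$ and $\ep$. We choose the positions $y_j$ smoothly as well.

Set $m_j=b_j/h_j$ for $j\le4$, $m_5=\ep$ and $b_5=-1$. Then
\[
m_im_j(1-r_{ij}^{-3})=\ep b_ib_j\qquad(1\le i<j\le5).
\]
Since $\sum_{j\le5}b_j=0$ and $\sum_{j\le5}b_jy_j=0$, we get
\[
\frac{\partial\Phi}{\partial y_i}=\ep b_i\sum_{j\le5}b_j(y_i-y_j)=0 .
\]
So the configuration is central.

Write $\Phi=\Phi_4+\ep V$, where $\Phi_4$ involves only the first four bodies and $V$ is now a function of all five positions. In the coordinates $\sqrt{m_i}\,y_i$, the Hessian of $\Phi$ extends continuously to $\ep=0$, where it is the direct sum of the Hessian of $\Phi_4$ and $S$. The six-dimensional space of infinitesimal rigid motions lies in its kernel. This space also extends continuously to $\ep=0$, where it becomes the kernel of the Hessian of $\Phi_4$.

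Let $\beta_1\le\beta_2\le\beta_3$ be the three least eigenvalues on the orthogonal complement of that space. They are continuous in $(p,q,\ep)$. At $\ep=0$, the spectrum on the complement consists of the eigenvalues of $S$ and six positive numbers. By Lemma~\ref{lem:signs}, for small $\ep$ the function $\beta_1+\bar m/8$ has opposite signs on the two edges $p=\mathrm{const}$ of $\mathcal Q$, and $\beta_2$ has opposite signs on the other two. The Poincar\'e--Miranda theorem gives a point $(p_\ep,q_\ep)\in\mathcal Q$ at which
\[
\beta_1=-\bar m/8,\qquad\beta_2=0 .
\]

Along a sequence $\ep\to0$ these points converge to a point at which Lemma~\ref{lem:third} applies. There $\beta_3>0$. So, for small $\ep$ in the sequence, $\beta_1$ and $\beta_2$ are simple. Let $w_\ep$ and $\ee_\ep$ be corresponding eigenvectors of unit mass norm. With suitable signs, their first four components tend to $0$, and their fifth components are $\ep^{-1/2}(\nu+o(1))$ and $\ep^{-1/2}(\xi/|\xi|+o(1))$ respectively. As $D^3U=D^3\Phi_4+\ep D^3V$, it follows that
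\begin{align*}
\sqrt\ep\,D^3U(\ee_\ep,\ee_\ep,\ee_\ep)&\to|\xi|^{-3}D^3V(y_5)(\xi,\xi,\xi)>0,\\
\sqrt\ep\,D^3U(\ee_\ep,w_\ep,w_\ep)&\to|\xi|^{-1}D^3V(y_5)(\xi,\nu,\nu)<0 .
\end{align*}

Fix such a small $\ep$, and centre and dilate the configuration to a critical point $y_0$ of $F$. Then $\cB(y_0)\ge0$, $E=\R w_\ep$, and $y_0$ is a fold with $\ee=\ee_\ep$ and $\Theta(\ee)<0$.

For the solution $x(t)=(1-t)^{2/3}y_0$ we have $B\equiv\cB(y_0)\ge0$, so its index is $0$. The rest of (a) is case (F1) of Theorem~\ref{th:main}.

Slow solutions exist by Lemma~\ref{lem:exist}. By Proposition~\ref{prop:fold} their only limit direction is $\ee$, so they satisfy (I2). The growth law is Theorem~\ref{th:growth}(c), with $\Gamma=0$ and $\Gamma'=\frac2\pi\sqrt{2c\,|T(\ee,w_\ep,w_\ep)|/a}$.
\end{proof}

\end{document}
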